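# Semisuper-Efimov effect in the presence of two-body interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count the tetramers of two-dimensional bosons near a three-body resonance when weak two-body interactions are present. For arbitrary mass ratios, and for separable or local three-body attractions, we prove a counting law that is uniform in the energy and in the pair couplings. Its error is bounded in the examples with finitely many tetramers. Four identical bosons with a pair repulsion $g$ have $0.962\ldots\times g^{-1/2}+O(1)$ tetramers, about 17% of which lie beyond the previously proposed infrared cutoff. In a mixture with only intraspecies repulsion the tower never ends, and it crosses over from semisuper-Efimov to super-Efimov scaling.

## I. Introduction

Resonant short-range forces can bind infinitely many few-body clusters. The binding energies $E_n$ form a geometric sequence in the Efimov effect [1] and decrease doubly exponentially in the super-Efimov effect [2]. Between the two lies the semisuper-Efimov effect, $\ln(1/E_n)\propto n^2$, which Nishida found for four identical bosons at a three-body resonance in 2D [3]. Horinouchi extended it to mass-imbalanced mixtures [4], and it has also been predicted in mixed dimensions [5]. Recently, Rau and Schulz proved that four identical bosons with only three-body forces have infinitely many tetramers [6].

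The effect of a two-body coupling $g$ has been described in two limits, both by renormalization-group arguments. Nishida found that the effect disappears in the far infrared [3]. Horinouchi found that it is intact while $|g|\ln(1/E)\ll1$, and proposed that the tower ends at $E\sim e^{-1/|g|}$ [4]. Neither limit gives the number of tetramers, because a finite fraction of them lies at $|g|\ln(1/E)$ of order one.

In this paper we prove one formula that covers both limits and the whole crossover. At $g=0$ it establishes the 2D exponents of Refs. [3,4]. For repulsive interactions it shows that $e^{-1/g}$ is not a cutoff.

The formula is a phase integral of the running three-body coupling, whose flow equation is due to Refs. [3,4]. Sun and Zhang recently obtained a phase integral of this kind, by a renormalization-group argument, for three particles interacting at a fixed point [7]. Our proof uses the Birman–Schwinger method familiar from the Efimov effect [8]. Its main new ingredient is a factorization of the heat kernel into pair factors, uniform in time. This is a quantitative relative of the asymptotic independence of pair collisions of planar random walks [9].

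Section II states and proves the counting law, first for a separable three-body potential and then for a local one. Section III works out the spectra, and Sec. IV summarizes. Three appendices contain the supporting estimates.

## II. Mass-imbalanced bosons in 2D

### A. Model and counting law

Particles $1,\dots,k$ are identical bosons of mass $m$, with $2\le k\le4$. The remaining $4-k$ particles belong to other species and have arbitrary masses. The total mass is $M$.

We remove the center of mass and scale the Jacobi coordinates so that the kinetic energy is $-\Delta$ on $\mathbb R^6$. We write $X=(z,y)$, where $z\in\mathbb R^4$ is internal to the triple $T=\{2,3,4\}$ and $y\in\mathbb R^2$ locates the spectator 1. The scaled relative coordinate of a pair $p$ is $x_p$. On wave functions symmetric in the identical bosons, the Hamiltonian is

$$H=H_4-\lambda\sum_{a=1}^kW_a,\qquad H_4=-\Delta+\sum_pV_p(x_p).\tag{1}$$

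Here $W_a$ acts on the triple that omits particle $a$, and all interactions respect the exchange of identical particles. The attraction $W$ has one of two forms:

- **Separable:** $W=|\chi\rangle\langle\chi|$, with $\chi\ge0$ and $\int\chi=1$.
- **Local:** multiplication by a nonzero function $W(z)\ge0$.

In either case the function is bounded and supported in $|z|\le1$.

Each $V_p$ is smooth, radial and supported in $|x|\le1$. We define its coupling $g_p$ through the regular zero-energy solution,

$$\varphi_p(x)=1+g_p\ln|x|^2\qquad(|x|\ge1),$$

and assume $|V_p|\le C_0|g_p|$. Every sufficiently weak multiple of a fixed potential with nonzero integral qualifies. Repulsion means $g_p>0$, and the scattering length is $a_p=e^{-1/(2g_p)}$. We put $g=\max_p|g_p|$ and

$$g_p(s)=\frac{g_p}{1+g_ps},\qquad w(s)=\prod_{p\subset T}(1+g_ps)^{-2},\qquad Z(s)=\int_0^sw.\tag{2}$$

Let $H_3=-\Delta_z+\sum_{p\subset T}V_p$. We fix $\lambda$ so that $H_3-\lambda W$ has ground-state energy $-B\le0$. The case $B=0$ means the critical $\lambda$, that is, the exact resonance. We assume weak coupling down to the trimer scale:

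$$|g_p(s)|\le g_*\quad\text{for all six pairs and all }0\le s<\ln(1/B).\tag{3}$$

For repulsion, this only says $g_p\le g_*$. For attraction, it says $B\ge e^{1/g_*}a_p^{-2}$, so that $B$ exceeds a fixed multiple of the dimer energy.

Let $N(E)$ be the number of eigenvalues of $H$ below $-E$. Set $L=\ln(1/E)$ and

$$\mathcal N(L)=\frac{\sqrt\gamma}{\pi}\int_0^L\sqrt{\frac{w(s)}{Z(s)}}\,ds,\qquad\gamma=\frac{(k-1)(M-m)^2}{M(M-2m)}.\tag{4}$$

**Theorem.** There are constants $g_*,E_*,C>0$, depending only on the masses, $C_0$ and $W$, with the following property. Suppose that (3) holds and that the three couplings within $T$ do not include both signs. Then

$$|N(E)-\mathcal N(L)|\le C\,[1+g\,\mathcal N(L)]\qquad\text{for all }B<E\le E_*.\tag{5}$$

If both signs occur within $T$, Eq. (5) holds with $C\ln L$ added on the right.

Letting $E\downarrow B$ gives the total number of tetramers below the atom–trimer threshold.

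### B. Model analysis

We first prove the theorem for separable $W$. The constants $c,C>0$, and those in $O(\cdot)$, may change from line to line but are independent of $E$, $B$ and the $g_p$. We write $t=e^s$. On $[0,L]$ we define

$$\bar g(s)=\max_{p,\ 0\le s'\le s}|g_p(s')|,\qquad P=1+Z,\qquad h^2=\frac wP,\qquad\varepsilon(s)=g+\frac1{1+s}+\frac1{1+L-s}.$$

The function $h$ obeys $(\ln h^2)'=-h^2-2\sum_{p\subset T}g_p(s)$, which is the three-body flow equation of Refs. [3,4].

Outside $[0,L]$ we continue $w$ and $\bar g$ as constants. We set $P=e^s$ for $s<0$, and we set $P=P(L)$ and $\varepsilon=e^{L-s}$ for $s>L$.

The functions vary slowly: $|w'/w|\le6\bar g$ and $|\bar g'/\bar g|\le g_*$. Integrating $w$ from both ends of $[0,s]$ gives $Z\ge c(1+w)\min(s,1/\bar g)$. For an attractive pair, $1/|g_p(s)|\ge1+L-s$. Hence, on $[0,L]$,

$$\frac{1+w}{P}\le C\Big[\frac1{1+s}+\bar g\Big]\le C\varepsilon.\tag{6}$$

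Let $p_t$ be the free heat kernel in dimension $d$, and let $G_t(X)=t^{-d/2}e^{-c|X|^2/t}$. The following two lemmas are proved in Appendices A and B.

**Lemma 1.** Let $t\ge4$ and $\bar g=\bar g(s)\le g_*$. There are positive functions $\hat\varphi_p$ with

$$\hat\varphi_p(x)=\frac{1+O(g)}{1+g_ps}\quad(|x|\le1),\qquad|\ln\hat\varphi_p(x)|\le C\bar g\Big[1+\ln_+\frac{\sqrt t}{1+|x|}\Big],\tag{7}$$

such that the following holds. For $n=3,4$, let $\Phi_t$ be the product of the $\hat\varphi_p(x_p)$ over the pairs in $H_n$. Then

$$e^{-tH_n}(X,X')=\Phi_t(X)\Phi_t(X')\,\big[p_t(X-X')+O(\bar g)\,G_t(X-X')\big],\tag{8}$$

$$e^{-t'H_n}(X,X')\le Ce^{t'/2t}\,\Phi_t(X)\Phi_t(X')\,G_{t'}(X-X')\qquad(t'\ge t).\tag{9}$$

In particular $H_n\ge-B/2$, so subsystems bound only by pair forces do not lower the threshold.

Put $R=(H_4+E)^{-1}$ and $R_0=(H_3-\Delta_y+E)^{-1}$, and let $S$ exchange particles 1 and 2. We use the local norms

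$$\|\Psi\|_s^2=t^{-1}\int e^{-|y|/\sqrt t}\,|\Psi|^2,$$

both for functions $\Psi(z,y)$ and for functions $f(y)$. Let $\zeta=-m/(M-m)$ and $\sigma^2=1-\zeta^2$, so that $\gamma=(k-1)/\sigma^2$. Let $(Y,Y')$ be the Gaussian pair in $\mathbb R^2\times\mathbb R^2$ with density proportional to

$$\exp[-(|y|^2+|y'|^2-2\zeta\,y\cdot y')/4t].$$

**Lemma 2.** Let $\Psi,\Psi'$ be supported in $|z|\le1$.

(a) The spectator's pair interactions satisfy

$$|\langle\Psi,(R-R_0)\Psi\rangle|\le C\int_0^\infty\bar g\,w\,e^{-Et}\|\Psi\|_s^2\,ds.$$

(b) For $t\ge4$, we have $t\,|\langle\Psi,e^{-tH_4}S\Psi'\rangle|\le Cwe^{Et/2}\|\Psi\|_s\|\Psi'\|_s$. If also $t\le1/E$, then

$$t\,\langle\chi f,e^{-tH_4}S\chi f\rangle=\frac{w}{4\pi\sigma^2}\,\mathbb E\big[\overline{f(Y)}f(Y')\big]+O(\bar g+t^{-1/2})\,w\,\|f\|_s^2.$$

(c) For each $s_0>0$ there is a subspace, of codimension bounded in terms of $s_0$, on which

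$$\Big|\int_0^{e^{s_0}}e^{-Et}\langle\Psi,e^{-tH_4}S\Psi\rangle\,dt\Big|\le\|\Psi\|_{s_0}^2.$$

**Bound-state equation.** Let $\Pi(x)=\langle\chi,(H_3+x)^{-1}\chi\rangle$. The inverse trimer propagator is

$$D(x)=\lambda^{-1}-\Pi(x)=\Pi(B)-\Pi(x).$$

By the Birman–Schwinger principle and Bose symmetry, $N(E)$ is the largest dimension of a subspace of $L^2(\mathbb R^2)$ on which the following form is negative:

$$Q[f]=\int\frac{d^2q}{(2\pi)^2}\,D(E+q^2)|\hat f(q)|^2-\langle\chi f,(R-R_0)\chi f\rangle-(k-1)\langle\chi f,RS\chi f\rangle.\tag{10}$$

This is the Skorniakov–Ter-Martirosian equation with the pair interactions included to all orders.

**Three-body sector.** Put $J(t)=\langle\chi,e^{-tH_3}\chi\rangle$. For $t\le4$ we have $c\le J\le C$. Lemma 1 gives

$$J=(4\pi t)^{-2}\,w\,[1+O(\bar g+1/t)]\quad(4\le t\le1/E),\qquad J\le Cwt^{-2}e^{Et/2}\quad(t>1/E).$$

For $x=e^{-\xi}$,

$$\frac{D(E+x)-D(E)}{x}=\int_{-\infty}^\infty t^2J(t)\,e^{-Et}\,\frac{1-e^{-xt}}{xt}\,ds.\tag{11}$$

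Let $\xi\ge0$ and $\xi'=\min(\xi,L)$. The product of the last two factors is $1+O(e^{s-\xi'})$ for $s<\xi'$. For $s>\xi'$ it is $O(e^{\xi'-s})$, even after multiplication by $e^{Et/2}$. By (6), Eq. (11) therefore equals

$$(4\pi)^{-2}P(\xi)\,\big[1+O\big(\bar g(\xi')+1/(1+\xi')\big)\big].$$

For bounded or negative $\xi$, the times $t\le4$ alone contribute at least $cP(\xi)$.

The same estimate with $(E,x)$ replaced by $(B,E)$ gives $0\le D(E)\le\Pi(B)-\Pi(B+E)\le CEP(L)$. Also, (6) implies $P(L)\le CP(\xi)e^{(L-\xi)/2}$ on $[0,L]$. Thus $\mathcal D(\xi)=(4\pi)^2e^\xi D(E+e^{-\xi})$ satisfies

$$\mathcal D\ge cP\ \text{ on }\mathbb R,\qquad\mathcal D=P\,[1+O(\varepsilon)]\ \text{ on }[0,L].\tag{12}$$

**Logarithmic variables.** Define

$$F(s)=\int_{q^2<e^{-s}}\hat f\,\frac{d^2q}{(2\pi)^2},\qquad K(\xi)=\frac{e^{-2\xi}}{(4\pi)^2}\big\langle|\hat f|^2\big\rangle_{q^2=e^{-\xi}},$$

where the bracket is the angular mean. Then $|F'|^2\le K$, with equality for radial $f$. The first term of $4\pi Q$ is $\int\mathcal DK\,d\xi$.

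With $\omega(s)=\int K(\xi)\min\big(e^{\xi-s},e^{(s-\xi)/2}\big)\,d\xi$, we have

$$\|f-F(s)\|_s^2\le C\omega(s),\qquad|F(s+\tau)-F(s)|^2\le|\tau|\max(e^{\tau/2},e^{-\tau})\,\omega(s).\tag{13}$$

For the first inequality, use Plancherel's identity on $q^2>e^{-s}$. On $q^2<e^{-s}$, use $|e^{iq\cdot y}-1|\le|q||y|$ and Cauchy–Schwarz. The second inequality is Cauchy–Schwarz applied to $\int F'$.

**Four-body sector.** Fix a large $s_0$, and take $g_*\le e^{-s_0}$ and $L\ge3s_0$. Then $w$ is of order one for $s\le s_0$. The constants in the next estimates are independent of $s_0$.

Restrict $f$ to the subspace $\mathcal M$ on which Lemma 2(c) holds and $F(s_0)=F(L)=0$. Its codimension is bounded in terms of $s_0$. Inserting $R=\int_0^\infty e^{-Et}e^{-tH_4}dt$ and Lemma 2 into (10) yields

$$4\pi Q[f]=\int\mathcal DK-\gamma\int_{s_0}^Lw\,\mathbb E\big[\overline{f(Y)}f(Y')\big]\,ds+O\Big(\|f\|_{s_0}^2+\int_{s_0}^\infty\varepsilon w\|f\|_s^2\,ds\Big).\tag{14}$$

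Here we used $\|f\|_s^2\le e^{s_0-s}\|f\|_{s_0}^2$ for the part $s\le s_0$ of Lemma 2(a). We also used $1-e^{-Et}\le\varepsilon$ for $s\le L$.

Introduce the error form

$$\mathcal E=\int w(\xi)\min(1,e^{\xi-s_0})K(\xi)\,d\xi+\int_{s_0}^L\varepsilon w|F|^2\,ds.$$

By the slow variation of $w$, each of $\int_{s_0}^\infty w\omega$, $\omega(s_0)$ and $w(L)\omega(L)$ is $O(\mathcal E)$. Equation (13) and $F(s_0)=F(L)=0$ then show that the error in (14) is $O(\mathcal E)$.

It remains to simplify the exchange term. The variables $Y$ and $Y'$ have the same law, with characteristic function $e^{-tq^2/\sigma^2}$. Hence

$$\mathbb Ef(Y)=\int\kappa(\tau)F(s+\tau)\,d\tau,\qquad\kappa(\tau)=\frac d{d\tau}\exp(-e^{-\tau}/\sigma^2).$$

The probability density $\kappa$ decays like $e^{-\tau}$ on the right and doubly exponentially on the left. By (13), the variance of $f(Y)$ and the $\kappa$-variance of $F(s+\tau)$ are both $O(\omega(s))$. Therefore

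$$\mathbb E\big[\overline{f(Y)}f(Y')\big]=\int\kappa(\tau)|F(s+\tau)|^2\,d\tau+O(\omega(s)).$$

Multiply by $w(s)$, integrate over $[s_0,L]$, and shift $s$ by $\tau$. The weight changes by $O(\varepsilon we^{|\tau|/5})$. After averaging over $\kappa$, the end pieces are $O(\omega(s_0)+w(L)\omega(L))$, by (13) and $F(s_0)=F(L)=0$. We conclude that on $\mathcal M$

$$4\pi Q[f]=\int\mathcal DK\,d\xi-\gamma\int_{s_0}^Lw|F|^2\,ds+O(\mathcal E).\tag{15}$$

By (6), the coefficient of $K$ in $\mathcal E$ is at most $CP/s_0$ everywhere, and at most $C\varepsilon P$ on $[s_0,L]$. We now fix $s_0$ so large that this error cannot spoil $\mathcal D\ge cP$. For a suitable constant $A$, define

$$Q_\pm[F]=\int\big(Pe^{\pm A\varepsilon}|F'|^2-\gamma\,we^{\mp A\varepsilon}|F|^2\big)\,ds,\tag{16}$$

with Dirichlet conditions on $[s_0,L]$ for $Q_-$ and on $[s_0,L-s_0]$ for $Q_+$. Equations (12) and (15) give two comparisons:

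- For every $f\in\mathcal M$, we have $4\pi Q[f]\ge Q_-[F]$.
- For radial $f\in\mathcal M$ with $F$ supported in $[s_0,L-s_0]$, we have $4\pi Q[f]\le Q_+[F]$.

Every $F$ in the domain of $Q_+$ comes from a radial $f$, namely $\hat f=-4\pi e^\xi F'(\xi)$. If $n_\pm$ is the number of negative eigenvalues of $Q_\pm$, it follows that

$$n_+-C\le N(E)\le n_-+C.\tag{17}$$

Appendix C shows that both $n_\pm$ equal $\mathcal N(L)$ within the stated error. This proves the theorem for separable $W$.

### C. Universality

Let $W$ now be local, and put $\mathcal K(x)=W^{1/2}(H_3+x)^{-1}W^{1/2}$, so that $\lambda^{-1}=\|\mathcal K(B)\|$. Lemma 1 gives

$$\|W^{1/2}e^{-tH_3}W^{1/2}\|\le C(1+t)^{-3/2}e^{Bt/2}.\tag{18}$$

Hence $\mathcal K(B)$ converges in norm to $W^{1/2}(-\Delta)^{-1}W^{1/2}$ as $g,B\to0$. This limit is compact, and its kernel is positive where $W>0$.

For small $g_*$ and $E_*$, the top eigenvalue of $\mathcal K(B)$ is therefore simple, with a uniform gap $\delta>0$. Its normalized eigenfunction $\psi\ge0$ is uniformly bounded, because the kernel is at most $C|z-z'|^{-2}$. The number $I=\int W^{1/2}\psi$ is bounded below. Thus $\chi=W^{1/2}\psi/I$ is an admissible form factor, with uniform bounds.

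The Birman–Schwinger form is now

$$\lambda^{-1}\|\phi\|^2-\langle\Psi,[R+(k-1)RS]\Psi\rangle,\qquad\Psi=W^{1/2}\phi,$$

with $\phi$ symmetric in particles $2,\dots,k$. Write $\phi=\psi f/I+v$, where $v(\cdot,y)\perp\psi$. At $v=0$ the form is exactly (10), which gives the lower bound in (17).

For the upper bound, let $x=E+q^2$ and $\Gamma=\mathcal K(B)-\mathcal K(x)\ge0$. By (18), $\|\Gamma\|\le C\min(1,\sqrt x)$. The gap and Cauchy–Schwarz for $\Gamma$ give

$$\langle\hat\phi,[\lambda^{-1}-\mathcal K(x)]\hat\phi\rangle\ge\frac{D(x)\,|\hat f|^2}{1+2\|\Gamma\|/\delta}+\frac\delta2\|\hat v\|^2.$$

The extra denominator preserves both statements in (12).

Next, $\|W^{1/2}v\|_s^2\le Ce^{-s}\|v\|^2$. On the subspace of Lemma 2(c), the lemma therefore bounds all new terms by the error in (14) plus $C(g_*+e^{-s_0/2})\|v\|^2$. For large $s_0$, the gap term absorbs this addition. The form is thus again at least $Q_-[F]/4\pi$ on a subspace of bounded codimension. This proves (17), and hence the theorem, for local potentials.

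## III. Tetramer spectra

Number the tetramers from the deepest, and put $L_n=\ln(1/E_n)$. Equation (5) is the quantization condition

$$\mathcal N(L_n)=n+O(1+gn).$$

Without pair forces, $\mathcal N=(2/\pi)\sqrt{\gamma L}$, and so $L_n=\pi^2[n+O(1)]^2/4\gamma$. With $\alpha$ the mass ratio of Ref. [4], Eq. (4) gives:

| System | $k$ | $\gamma$ |
|---|---|---|
| Identical bosons | 4 | $27/8$ |
| $AAAB$, resonant $AAB$ | 3 | $2(2\alpha+1)^2/[(\alpha+1)(3\alpha+1)]$ |
| $\uparrow\uparrow\downarrow B$, resonant $\uparrow\downarrow B$ | 2 | $(2\alpha+1)^2/[(\alpha+1)(3\alpha+1)]$ |

These reproduce the exponents of Refs. [3,4].

Now suppose that $\nu$ of the three pairs in $T$ have the same coupling $\pm g$, and that the others in $T$ have none. With $j=2\nu-1$ and $u=1\pm gs$, Eq. (4) becomes

$$\mathcal N(L)=\frac1\pi\sqrt{\frac{j\gamma}g}\;\bigg|\int_1^{1\pm gL}\frac{du}{\sqrt{u\,|u^j-1|}}\bigg|.\tag{19}$$

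For repulsion at $B=0$ and $\nu=2,3$, the integral converges as $L\to\infty$. The substitution $x=u^{-j}$ gives the total number of tetramers:

$$N_{\rm tot}=\sqrt{\frac{\gamma}{\pi jg}}\;\frac{\Gamma\big(\frac12-\frac1{2j}\big)}{\Gamma\big(1-\frac1{2j}\big)}+O(1).\tag{20}$$

### A. Identical bosons

Here $j=5$. For repulsion at the exact resonance,

$$N_{\rm tot}=\sqrt{\frac{27}{40\pi}}\,\frac{\Gamma(2/5)}{\Gamma(9/10)}\,g^{-1/2}+O(1)=0.962\ldots\times g^{-1/2}+O(1).\tag{21}$$

The cutoff proposed in Ref. [4] corresponds to $L=1/g$, or $u=2$. The range $u>2$ contributes $0.1256$ to the full integral $0.7358$ in (19). As $g\to0$, about 17% of the tetramers are therefore shallower than that cutoff.

For $gL\gg1$, the tail of $\mathcal N$ is of order $g^{-5/2}L^{-2}$. The tower consequently extends at least to $L\sim g^{-5/4}$, and only a bounded number of levels lies beyond that scale.

For attraction, let $B$ be a fixed multiple of the dimer scale $a^{-2}$, large enough for (3). The integral in (19) then runs down to $u=O(g)$, and

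$$N_{\rm tot}=\sqrt{\frac{27}{40\pi}}\,\frac{\Gamma(1/10)}{\Gamma(3/5)}\,g^{-1/2}+O(1)=2.961\ldots\times g^{-1/2}+O(1).\tag{22}$$

This is about 2.5 times the result of truncating the semisuper-Efimov law at $L=1/g$.

### B. Two- and three-component bosons

Consider $AAAB$ at $B=0$. Equal $AA$ and $AB$ repulsions give (20) with $j=5$. Repulsion between $A$ and $B$ alone gives (20) with $j=3$.

Repulsion between the $A$ bosons alone is qualitatively different. Here $j=1$ and $\mathcal N=(2/\pi)\sqrt{\gamma/g}\,\operatorname{arsinh}\sqrt{gL}$, which is unbounded. There are infinitely many tetramers, with

$$\ln\frac1{E_n}=\frac1g\sinh^2\!\Big[\frac\pi2\sqrt{\frac g\gamma}\,\big(n+O(1+gn)\big)\Big].\tag{23}$$

For $n\ll g^{-1/2}$, this is the semisuper-Efimov law. For $n\gg g^{-1/2}$, it is a super-Efimov law, $\ln\ln(1/E_n)\simeq\pi\sqrt{g/\gamma}\,n$. The intraspecies repulsion therefore provides no infrared cutoff, contrary to the expectation in Ref. [4].

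In the three-component system, the $\uparrow\uparrow$ pair belongs to no resonant triple. A weak repulsion in that pair alone leaves an infinite semisuper-Efimov tower, whose exponent changes by at most a relative amount $O(g)$.

## IV. Summary and discussion

We have proved that Eq. (4) counts the tetramers throughout the crossover caused by weak two-body interactions. It holds for all masses and for separable and local three-body attractions. It gives the total numbers (20)–(22) up to a bounded error, and the infinite tower (23).

The proof has several limits. It treats finite-range interactions and pair potentials that are themselves weak, rather than strong potentials tuned near a zero of $g_p$. For attraction, it stops a fixed factor above the dimer energy. The constants $g_*$ and $C$ are not evaluated, and the bounded error leaves the phase of the tower undetermined. We have not treated the one-dimensional model of Ref. [4].

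## Appendix A: Heat kernel with weak pair interactions

We prove Lemma 1. Choose a smooth concave function $\vartheta$ with $\vartheta(r)=r$ for $r\le1/2$ and $\vartheta(r)=1$ for $r\ge2$. Set

$$\hat\varphi_p(x)=\frac{\varphi_p\big(\sqrt t\,\vartheta(|x|/\sqrt t)\big)}{1+g_ps},\qquad b_p=\nabla\ln\hat\varphi_p,\qquad\rho=\Phi_t^2.$$

Inside the potential, $\varphi_p=1+O(|g_p|)$ and $\nabla\varphi_p=O(|g_p|)$. Hence $|b_p|\le C\bar g/(1+|x|)$, and (7) follows.

Write $x_p=n_p\cdot X$, where the $n_p\in\mathbb R^{d/2}$ are unit vectors, no two of them parallel. Then

$$\Phi_t^{-1}H_n\Phi_t=-\Delta-\nabla\ln\rho\cdot\nabla-U,$$

$$U=\sum_p\Big(\frac{\Delta\hat\varphi_p}{\hat\varphi_p}-V_p\Big)+\sum_{p\ne p'}(n_p\cdot n_{p'})\,b_p\cdot b_{p'}.$$

The first sum is $O(\bar g/t)$. Let $q_\tau$ be the heat kernel of $\Delta+\nabla\ln\rho\cdot\nabla$ with respect to $\rho\,dX$. Let $\pi_\tau(X,Y)=q_\tau(X,Y)\rho(Y)$ be the transition density of the associated diffusion $Y_\tau$.

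**1. Gaussian bound.** We use the following known result. Suppose that on every ball the product of the averages of $\rho$ and $1/\rho$ is at most $A_2$. Then $\rho\,dX$ is doubling and satisfies the scale-invariant Poincaré inequality [10]. Consequently [11],

$$q_\tau(X,Y)\le Ce^{-c|X-Y|^2/\tau}\Big/\int_{|Y'-X|<\sqrt\tau}\rho(Y')\,dY',$$

with constants depending only on $A_2$ and $d$.

Put $\beta=1/20$ and

$$\Lambda_\tau(Y)=\max\big(1,\max_p\sqrt\tau/|y_p|\big),\qquad\rho_\tau(X)=\prod_p\hat\varphi_p\big(\max(|x_p|,\sqrt\tau)\big)^2.$$

For small $g_*$, the bound on $b_p$ gives

$$[\rho(Y)/\rho_\tau(X)]^{\pm1}\le\big[(1+|X-Y|/\sqrt\tau)\,\Lambda_\tau(Y)\big]^\beta.$$

Powers of $\Lambda_\tau$ below 2 have bounded averages over balls of radius $\sqrt\tau$. Thus $A_2$ is uniformly bounded, and

$$\pi_\tau(X,Y)\le C\Lambda_\tau(Y)^\beta G_\tau(X-Y)\quad(\tau>0),\qquad q_\tau\le CG_\tau\quad(\tau\ge t/2).\tag{A1}$$

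**2. Comparison with the free kernel.** For this step, rescale to $t=1$. Duhamel's formula reads

$$\pi_{1/2}(X,Y)-p_{1/2}(X-Y)=\int_0^{1/2}\!d\tau\int dY'\,\pi_\tau(X,Y')\,\nabla\ln\rho(Y')\cdot\nabla p_{\tau'}(Y'-Y),$$

where $\tau'=1/2-\tau$. Use (A1) together with $|\nabla\ln\rho|\le C\bar g\,\tau^{-1/2}\Lambda_\tau$.

For $\tau\le1/4$, the inner integral is at most $C\bar g\,\tau^{-1/2}G_1(X-Y)$. For $\tau\ge1/4$, it is at most

$$C\bar g\,\tau'^{-1/2}\Big[1+\sum_p(|y_p|+\sqrt{\tau'})^{-1-\beta}\Big]G_1(X-Y).$$

Integrating over $\tau$ gives $|\pi_{1/2}-p_{1/2}|\le C\bar g\,\Lambda_1(Y)^\beta G_1$. Also $|\rho^{-1}-1|\le C\bar g\,\Lambda_1^\beta$. Inserting both into

$$q_1(X,X')=\int\pi_{1/2}(X,Y)\,\pi_{1/2}(X',Y)\,\rho(Y)^{-1}\,dY$$

and undoing the rescaling, we obtain

$$q_t=p_t+O(\bar g)\,G_t.\tag{A2}$$

**3. The potential $U$.** For $1\le\tau\le t$, put $\eta(\tau)=\max_p|g_p(\ln\tau)|$. Since the running couplings vary slowly,

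$$|b_p|\le C\eta(\tau)\,\tau^{-1/2}\max(1,\sqrt\tau/|x_p|)^{1+\beta}.$$

For $p\ne p'$, the coordinates $x_p$ and $x_{p'}$ are linearly independent. Hölder's inequality with exponents $3/2$ and $3$, together with (A1), therefore gives $\mathbb E_X(|b_p||b_{p'}|)(Y_\tau)\le C\eta^2/\tau$.

Now $g_p'(s)=-g_p(s)^2$, so $\int_1^t\eta^2\,d\tau/\tau\le6\bar g$. For $\tau\le1$ we use $|U|\le C\bar g$. Hence

$$\sup_X\mathbb E_X\int_0^t|U(Y_\tau)|\,d\tau\le C_1\bar g.\tag{A3}$$

Let $q^V$ be the kernel with Feynman–Kac weight $\exp\int V$, where $V\ge0$. Cauchy–Schwarz on paths gives $q^V\le(q\,q^{2V})^{1/2}$. Applied once more, it gives $\sup q_\tau^{2V}\le\sup q_{\tau/2}\cdot\sup_X\mathbb E_Xe^{4\int_0^\tau V}$. So for $\tau\ge t$,

$$q^V_\tau\le CG_\tau\Big(\sup_X\mathbb E_Xe^{4\int_0^\tau V}\Big)^{1/2}.\tag{A4}$$

Khasminskii's lemma [12] states that $\sup_X\mathbb E_X\int V\le a<1$ implies $\sup_X\mathbb E_Xe^{\int V}\le1/(1-a)$. Apply it with (A3) on successive time intervals of length $t$. Then (A4) with $V=|U|$ proves (9).

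Finally, take $\theta=8C_1\bar g\le1$. Convexity gives $|e^{\int U}-1|\le\theta\,e^{\int|U|/\theta}$. Hence (A4) with $V=|U|/\theta$ yields $|q_t^U-q_t|\le C\bar g\,G_t$. Together with (A2), this proves (8).

## Appendix B: Effects of the spectator

We prove Lemma 2. For $t>1/E$ we use (9), and $\Phi_t$ stands for $\Phi_{1/E}$.

If $|z|\le1$, each pair containing the spectator has $1+|x_p|\ge c|y|$. By (7),

$$\Phi_t(z,y)=\sqrt w\,\big[1+O(\bar g)\big(1+(t/|y|^2)^{1/8}\big)\big].\tag{B1}$$

The singular factor is locally square integrable. Cauchy–Schwarz therefore gives

$$t^{-1}\int e^{-c|y|^2/t}\big[1+(t/|y|^2)^{1/8}\big]\,|\Psi|\le C\|\Psi\|_s.\tag{B2}$$

**Part (b).** The spectator axes of particles 1 and 2 are unit vectors $e_1,e_2\in\mathbb R^3$ with $e_1\cdot e_2=\zeta$. Points in the supports of $\Psi$ and $S\Psi'$ have the form $X=e_1\otimes y+O(1)$ and $X'=e_2\otimes y'+O(1)$. Since $|\zeta|<1$,

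$$|y|+|y'|\le C(1+|X-X'|).\tag{B3}$$

Lemma 1 with (B1)–(B3) proves the first claim. For the second, we have

$$p_t(X-X')=(4\pi t)^{-3}e^{-(|y|^2+|y'|^2-2\zeta y\cdot y')/4t}+O\big(t^{-7/2}e^{-c(|y|^2+|y'|^2)/t}\big).$$

The main term has integral $1/(4\pi\sigma^2t)$ over $y$ and $y'$. Equations (8), (B1) and (B2) give the stated formula.

**Part (c).** For $t\le e^{s_0}$, the heat kernel is at most $C(s_0)\,p_t$. By (B3), each time gives a form bounded by $C(s_0)\|\Psi\|_{s_0}^2$. A short initial time interval therefore contributes at most $\frac12\|\Psi\|_{s_0}^2$.

The remaining times give a bounded kernel with Gaussian decay in $y$ and $y'$. Its Hilbert–Schmidt norm relative to $\|\cdot\|_{s_0}$ is bounded in terms of $s_0$. Hence only boundedly many singular values exceed $1/2$.

**Part (a).** We have $R-R_0=-\sum_{p\ni1}RV_pR_0$. Write the two resolvents as integrals over times $t$ and $t'$.

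If $|x_p|\le1$ with $p\ni1$, and $|z'|\le1$, then $|X|+|y'|\le C(1+|X-X'|)$. For $t\ge4$, Lemma 1, (B1) and (B2) thus give, on the support of $V_p$,

$$|e^{-tH_4}\Psi(X)|\le Ce^{Et/2}\sqrt w\;t^{-2}\,\Phi_t(X)\,e^{-c|X|^2/t}\,\|\Psi\|_s.$$

The same bound holds for $H_3-\Delta_y$, with the three-pair function $\Phi$.

By (7), $|V_p|\hat\varphi_p\le C\bar g(s)$. Let $t_\pm$ be the larger and smaller of $t,t'$. Every other pair factor is at most $C(1+t_+/|x_{p'}|^2)^{Cg_*}$. Integration over $|x_p|\le1$ and the remaining four coordinates therefore produces at most $C\bar g(s)\,t_-^2(t_+/t_-)^{1/4}$.

For times at most 4, Schur's test gives

$$\big\|e^{|X|}\,1_{|x_p|\le1}\,e^{-tH_4}\Psi\big\|\le C\|\Psi\|_0,$$

and likewise for $H_3-\Delta_y$. By Cauchy–Schwarz, these times contribute like times of order one. Altogether,

$$|\langle\Psi,(R-R_0)\Psi\rangle|\le C\int_0^\infty\!\!\int_0^\infty e^{-3|s-s'|/4}\,\bar g(s)\sqrt{w(s)w(s')}\;e^{-E(t+t')/2}\,\|\Psi\|_s\|\Psi\|_{s'}\,ds\,ds'.$$

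The slow variation of $\bar g$ and Schur's test prove (a).

## Appendix C: Solution of the one-dimensional problem

We count the negative eigenvalues of (16). Split the range of integration according to whether $\varepsilon-g$ is below or above $g$. Using $h^2\le C\varepsilon$, we find

$$\int_0^L\varepsilon h\,ds\le C(1+g\mathcal N).\tag{C1}$$

By (6), $0\le\sqrt{w/Z}-h\le C\varepsilon h$ for $s\ge1$. The end intervals of length $s_0$ contribute $O(1)$. It therefore suffices to compare $n_\pm$ with $(\sqrt\gamma/\pi)\int h$.

By Sturm's theorem, $n_\pm$ counts the zeros of the solution of the Euler equation of (16) that vanishes at $s_0$. Introduce the Prüfer angle by $\tan\theta=\sqrt{\gamma Pw}\,F/(Pe^{\pm A\varepsilon}F')$. Then $n_\pm=\Delta\theta/\pi+O(1)$, and

$$\theta'=\sqrt\gamma\,h+b\sin2\theta+O(\varepsilon h),\qquad b=\tfrac14(\ln Pw)'.\tag{C2}$$

Under (3), $|\ln(1+g_pL)|\le C\ln L$. Hence $\int|b|\le C\ln L$, which proves the assertion for mixed signs.

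To remove the logarithm, put $\hat g=\sum_{p\subset T}|g_p(s)|$. Then $|b|+|h'/h|\le C(h^2+\hat g)$ and $|b'|\le C(h^2+\hat g)^2$. On an interval where $\hat g\le Ch$, use (C2) to write

$$b\sin2\theta=\frac{b\sin2\theta}{\sqrt\gamma\,h}\,\big[\theta'-b\sin2\theta+O(\varepsilon h)\big].$$

Integration by parts gives

$$\Big|\int b\sin2\theta\Big|\le C+C\int\Big(\varepsilon h+\frac{\hat g^2}h\Big).\tag{C3}$$

Label the pairs of $T$ so that $|g_1|\ge|g_2|\ge|g_3|$, and write $u_i=1+g_is$. If $g_1=0$, then $\hat g=0$ and we are done.

**Attraction.** The function $wu_1^2$ is nondecreasing, and $\int_0^su_1^{-2}=s/u_1$. Hence $P\le2w/|g_1(s)|$, and so $\hat g\le6h^2$. Equation (C3) applies on the whole interval, with $\hat g^2/h\le C\varepsilon h$. Equation (C1) finishes this case.

**Repulsion.** Now $P\le2/g_1$ and $\hat g\le3g_1/u_1\le3/s$. Therefore

$$\hat g/h\le C\mu,\qquad\mu(s)=\sqrt{g_1}\,u_2u_3.$$

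Let $s_1$ solve $\mu(s_1)=1$, with $s_1=\infty$ if $g_2=0$. Equation (C3) applies for $s\le s_1$. There are three ranges.

- For $s\le1/g_2$, we have $\mu\le4\sqrt g<1$. Hence $\hat g^2/h\le Cgh$, which contributes $O(g\mathcal N)$.
- For $s\ge1/g_2$, we have $\mu'/\mu\ge1/(2s)$. Up to $s_1$, this gives $\hat g^2/h\le C\mu/s\le C\mu'$, which contributes $O(1)$.
- For $s\ge s_1$, we have $P\ge c/g_1$ and $\mu^2\ge s/s_1$. Hence $w/\inf_{s\ge s_1}P\le Cs_1/s^3$.

In the last range, $\int h$ is bounded. So is the number of zeros, by Sturm comparison and Bargmann's bound [13]: a solution of $F''+VF=0$ with $V\ge0$ has at most $2+\int_{s_1}^\infty(s-s_1)V\,ds$ zeros beyond $s_1$.

Thus $n_\pm=\mathcal N(L)+O(1+g\mathcal N(L))$ for either sign, which completes the proof of the theorem.
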